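# Online interval scheduling with predictions: many machines and the sharp robustness trade-off

Claude

*Autonomous unpublished manuscript*

## Abstract

Boyar, Favrholdt, Kamali and Larsen proved that online interval scheduling on one machine, given a predicted request set with normalized error $\gamma$, admits the competitive ratio $1-\gamma$. We prove a stronger inequality, and we prove it for any number of machines, for arbitrary edge capacities, and for disjoint subtrees of a tree.

We also determine the cost of robustness. On a path with $m$ edges, the optimal randomized ratio without predictions is $(1+o(1))/\ln m$. Consequently, the optimal robustness at consistency $\alpha<1$ is $(1-\alpha+o(1))/\ln m$. This closes a factor-two gap by improving both its ends. At this level of robustness, one algorithm attains the optimal ratio $\alpha(1-\gamma)+o(1)$ for all $\gamma\in[0,1]$ simultaneously.

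## 1. Model, previous work and results

### Model

A path has edges $1,\dots,m$. A *request* is an interval of edges $x=[l(x),r(x)]$. Requests arrive in any order. Each must be rejected, or placed at once and irrevocably on one of $k$ identical machines. Requests on the same machine must be disjoint.

Let $\mathrm{ALG}$ be the number of accepted requests and $\mathrm{OPT}(S)$ the offline optimum for a set $S$. Since interval graphs are perfect, $\mathrm{OPT}(S)$ is the largest size of a subset of $S$ that covers each edge at most $k$ times.

The algorithm is given a prediction $\hat I$ of the nonempty input set $I$. Distinct requests may have the same endpoints. In that case the $j$-th copy to arrive is identified with the $j$-th predicted copy, if there is one. Following [1], the error and the normalized error are
$$\eta=\mathrm{OPT}(I\,\triangle\,\hat I),\qquad \gamma=\eta/\mathrm{OPT}(I).$$

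An algorithm is *$\beta$-robust* if $\mathbb E[\mathrm{ALG}]\ge\beta\,\mathrm{OPT}(I)-b$ for all $I$ and $\hat I$. It is *$\alpha$-consistent* if $\mathbb E[\mathrm{ALG}]\ge\alpha\,\mathrm{OPT}(I)-b$ whenever $I=\hat I$. The adversary is oblivious, and $b\ge0$ is independent of $m$. All our algorithms have $b=0$. Asymptotic notation refers to $m\to\infty$, and its constants may depend on $b$.

### Previous work

The best bounds we know of in this model are due to Boyar et al. [1].

- For $k=1$, their main theorem [1, Theorem 5] shows that the algorithm TrustGreedy earns at least $\mathrm{OPT}(I)-\eta$. No deterministic algorithm beats the resulting ratio $1-\gamma$.
- For edge-disjoint paths in any graph, the algorithm Trust has ratio $1-2\gamma$ [1, Theorem 1]. The same proof covers several machines and capacities. For $\gamma\le1/4$, this ratio is optimal among deterministic algorithms on trees of maximum degree eight.
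- For $k=1$ and fixed consistency $\alpha<1$, the optimal robustness lies between $(1-\alpha)/\lceil\log_2m\rceil$ and $(2+o(1))(1-\alpha)/\log_2m$ [1, Theorems 6 and 7]. The classical bounds without predictions [2, 3] have the same factor-two gap.

Later work [4, 5, 6] treats other models, with binary predictions, length-proportional profits or revocable decisions.

### Results

**Theorem 1.** For every $k\ge1$ there is a deterministic polynomial-time algorithm with
$$\mathrm{ALG}\ \ge\ \mathrm{OPT}(I\cup\hat I)-\mathrm{OPT}(I\,\triangle\,\hat I)\ \ge\ (1-\gamma)\,\mathrm{OPT}(I).\tag{1}$$
The same holds in the capacitated problem, in which each edge $e$ may be covered by at most $c_e$ accepted requests, for arbitrary positive integers $c_e$.

For several machines and for capacities, this improves $1-2\gamma$ to $1-\gamma$. The guarantee is stronger than that of [1] even for $k=1$. For example, if $\hat I$ consists of disjoint intervals and half of them arrive, then $\mathrm{OPT}(I)-\eta=0$, whereas (1) guarantees the optimum.

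For the next two theorems, put
$$\rho=\bigl(1+\sqrt{1+\ln m}\,\bigr)^2,\qquad R=\rho+1=\ln m+O(\sqrt{\ln m}).$$

**Theorem 2.** Without predictions, a randomized algorithm achieves ratio $1/\rho$ for $k=1$ and ratio $1/R$ for every $k$. For every $k$, no randomized algorithm has ratio better than $1/(\ln m-\ln\ln m-O(1))$.

**Theorem 3.** Let $k\ge1$ and $\alpha\in[0,1]$.

(a) There is a randomized algorithm that satisfies, on every instance,
$$\mathbb E[\mathrm{ALG}]\ge\Bigl(\alpha\max\{1-\gamma,0\}+\frac{1-\alpha}{R}\Bigr)\mathrm{OPT}(I).$$

(b) For every $\frac{1-\alpha}{R}$-robust randomized algorithm and every $\gamma_0\in[0,1]$, there is an instance with $|\gamma-\gamma_0|\le m^{-1+o(1)}$ and $\mathrm{OPT}(I)\ge m^{1-o(1)}$ on which
$$\mathbb E[\mathrm{ALG}]\le\Bigl(\alpha(1-\gamma)+O\bigl(1/\sqrt{\ln m}\bigr)\Bigr)\mathrm{OPT}(I).$$

(c) For fixed $\alpha<1$, the optimal robustness of an $\alpha$-consistent algorithm is $(1-\alpha+o(1))/\ln m$.

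Taking $\alpha=1$ in (b) shows that the ratio $1-\gamma$ is asymptotically optimal for every $k$, even among randomized algorithms. In (c), the coefficient of $(1-\alpha)/\ln m$ was previously known to lie between $\ln2\approx0.69$ and $2\ln2\approx1.39$. We show that it is $1$.

**Theorem 4.** (a) Inequality (1) is achieved deterministically when requests are subtrees of a known tree and accepted requests must be vertex-disjoint. It is also achieved for edge-disjoint paths in trees of maximum degree three.

(b) For edge-disjoint paths in trees of maximum degree four and $0\le\gamma\le1/5$, no deterministic algorithm has ratio better than $1-2\gamma$.

For small errors, this settles the degrees three to seven, which are not determined in [1].

## 2. Proof of Theorem 1

The algorithm cuts each machine into fixed cells and puts at most one request in each cell. The cells come from the offline best-fit greedy algorithm [7, 8]. As in TrustGreedy [1], an unpredicted request may displace one planned request that ends later.

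### 2.1 The algorithm

**Preprocessing.** Give each machine $j$ a pointer $f_j=0$. Process the requests $p\in\hat I$ in nondecreasing order of $r(p)$, breaking ties arbitrarily.

- If no machine has $f_j<l(p)$, call $p$ *discarded*.
- Otherwise call $p$ *planned*. Among the machines with $f_j<l(p)$, choose one with the largest $f_j$. Create on it the cell $C(p)=[f_j+1,r(p)]$ with *owner* $p$, and set $f_j=r(p)$.

Finally, create an ownerless cell $[f_j+1,m+1]$ on each machine $j$. The cells of each machine partition $[1,m+1]$, so every edge lies in exactly $k$ cells.

Say that a request $x$ *fits* in a cell $C$ if $[l(x),r(x)+1]\subseteq C$. Thus $x$ must end strictly before $C$ does.

**Online rule.** All cells start empty.

- A planned request $p$ is put in $C(p)$ if that cell is empty, and is rejected otherwise.
- A discarded request is rejected.
- An unpredicted request $y$ is rejected if it fits in no empty cell. Otherwise it is put in such a cell with the largest left endpoint, which we call $C(y)$.

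Each accepted request lies inside its cell, so the schedule is feasible. Call a cell *idle* if it is empty at the end of the input, and *used* otherwise. Then $\mathrm{ALG}$ is the number of used cells.

**Lemma 5.**

1. A discarded request fits in no cell.
2. If a planned request $p$ fits in a cell $D$, then $l(D)\le l(C(p))$.
3. If an unpredicted request $y\in I$ fits in an idle cell $D$, then $y$ is accepted and $l(D)\le l(C(y))$.

*Proof.* (1) When $p$ is discarded, every machine has $l(p)\le f_j\le r(p)$. So on every machine some cell ends inside $p$.

(2) Let $D$ be on machine $j$. The cells preceding $D$ on that machine end before $l(p)$, so they were created before $p$ was processed. The cell $D$ ends after $r(p)$, so it was created later. Hence $f_j=l(D)-1<l(p)$ when $p$ was processed. The chosen machine had a pointer at least this large.

(3) The cell $D$ was available when $y$ arrived. ∎

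### 2.2 Assigning an optimal solution to cells

Fix an optimal solution $O$ for $I\cup\hat I$. Let $U$ be the set of owners of idle cells. If an owner arrives, its cell ends up used. Therefore $U\subseteq\hat I\setminus I$.

We will charge part of $O$ injectively to cells that have owners. We will then show that the rest of $O$, together with $U$, is a feasible subset of $I\triangle\hat I$.

Call $o\in O$ a *resident* if it is planned, or if it is unpredicted and fits in some idle cell. In both cases $C(o)$ is defined. The other members of $O$ are *guests*.

For a guest $g$, let $\mathcal D(g)$ be the set of all cells if $g$ is discarded, and the set of idle cells if $g$ is unpredicted. Then $g$ fits in no cell of $\mathcal D(g)$, so we may define
$$e_g=\max\{e\in g:\ \text{no cell of }\mathcal D(g)\text{ contains }[e,r(g)+1]\}.$$
By maximality,
$$e_g<r(g)\ \Longrightarrow\ \text{some }D\in\mathcal D(g)\text{ has }l(D)=e_g+1\text{ and }r(D)>r(g).\tag{2}$$

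We assign one cell to each member of $O$ by a sweep over $e=1,\dots,m$. The sweep is used only in the analysis. During step $e$, a cell is *held* if it has already been assigned to a request that contains $e$. Step $e$ has two stages.

1. Each resident $o$ with $l(o)=e$ is assigned $C(o)$, even if that cell is held.
2. The unassigned guests $g$ that contain $e$ are considered one at a time.
   - **Rule A.** If $g$ is unpredicted and there is an unheld idle cell whose owner contains $e$, assign such a cell to $g$.
   - **Rule B.** Otherwise, if $e=e_g$, assign to $g$ any unheld cell that contains $e$.

Rule B can always be carried out, because $k$ cells contain $e$ and at most $k-1$ other members of $O$ contain $e$. So each $o\in O$ receives a cell $\phi(o)$ at some step $t(o)\in o\cap\phi(o)$. For a guest, $t(g)\le e_g$.

Call $o$ *paid* if $r(\phi(o))\le r(o)$, and *unpaid* otherwise. Planned residents are paid, and unpredicted residents are unpaid. Let $X$ be the set of unpaid requests.

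**Lemma 6.** Every $x\in X$ is unpredicted, and $\phi(x)$ is used.

*Proof.* This is clear for residents. If a guest $g$ is unpaid, then $\phi(g)$ contains $[e_g,r(g)+1]$, so $\phi(g)\notin\mathcal D(g)$. Hence $g$ is not discarded and $\phi(g)$ is not idle. ∎

The next lemma is where the two best-fit choices are needed.

**Lemma 7.** Suppose that a cell $C$ is assigned to $o$ and later to $o'$, and that $t(o')\in o$. Then exactly one of $o$ and $o'$ is paid.

*Proof.* The cell was held when $o'$ received it. So $o'$ is a resident, $C=C(o')$, and $t(o')=l(o')$.

If $o$ is also a resident, then one of the two owns $C$ and the other is the unpredicted request accepted into $C$. The claim follows.

Otherwise $o$ is a guest $g$. Stage 1 precedes stage 2, so
$$l(C)\le t(g)<l(o')\le r(g).$$

*Case 1: $o'=p$ is planned.* Then $p$ is paid. Suppose that $g$ is paid too, so that $r(p)=r(C)\le r(g)$. The owner $p$ does not contain $t(g)$, so Rule B was used and $t(g)=e_g<r(g)$. The cell $D$ given by (2) satisfies
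$$l(C)<l(D)\le l(p)\quad\text{and}\quad r(D)>r(g)\ge r(p).$$
Thus $p$ fits in $D$, contradicting Lemma 5(2).

*Case 2: $o'=y$ is unpredicted.* Then $y$ is unpaid. Suppose that $g$ is unpaid too. By Lemma 6, $g$ is unpredicted. Since $C$ is used, Rule B was used and $t(g)=e_g<r(g)$. By (2), there is an idle cell $D$ with
$$l(C)<l(D)\le l(y)\quad\text{and}\quad r(D)>r(g).$$

As a resident, $y$ fits in some idle cell $D'$. Lemma 5(3) gives $l(D')\le l(C)\le e_g$. No idle cell contains $[e_g,r(g)+1]$, so $r(D')\le r(g)$. Consequently
$$r(y)<r(D')\le r(g)<r(D).$$
Thus $y$ fits in $D$, contradicting Lemma 5(3). ∎

Lemma 7 has two consequences.

**(i)** *Paid requests have distinct cells.* Indeed, if a paid request $o$ receives $C$ before $o'$ does, then $t(o)\le t(o')\le r(C)\le r(o)$. So $t(o')\in o$, and $o'$ is unpaid.

**(ii)** *Unpaid requests that contain $e$ and are assigned by the end of step $e$ have distinct cells.* Here $t(o)\le t(o')\le e\le r(o)$, so Lemma 7 applies again.

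**Lemma 8.** The set $X\cup U$ covers each edge at most $k$ times.

*Proof.* Fix an edge $e$. Let $X_e$, $U_e$ and $O_e$ be the sets of members of $X$, $U$ and $O$ that contain $e$.

Suppose first that every member of $X_e$ is assigned by the end of step $e$. Their cells contain $e$, are used by Lemma 6, and are distinct by (ii). The members of $U_e$ own distinct idle cells that contain $e$. Hence $|X_e|+|U_e|\le k$.

Otherwise some $g\in X_e$ is still unassigned after step $e$. It is an unpredicted guest, and Rule A did not apply to it. So the cell of every $u\in U_e$ was held by a member of $O_e$. Distinct cells have distinct holders, and these holders are paid by Lemma 6. Hence $|X_e|+|U_e|\le|O_e|\le k$. ∎

We can now prove (1). The cell of a paid request ends at or before $m$, so it has an owner. At most $\mathrm{ALG}+|U|$ cells have owners. By (i),
$$|O|\le\mathrm{ALG}+|U|+|X|.$$
The sets $U\subseteq\hat I\setminus I$ and $X\subseteq I\setminus\hat I$ are disjoint, and their union is feasible by Lemma 8. So $|U|+|X|\le\eta$. This proves (1) for $k$ machines.

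### 2.3 Arbitrary capacities

This reduction relies on the stronger benchmark $\mathrm{OPT}(I\cup\hat I)$. Let $k=\max_e c_e$. Add to the prediction a set $Q$ containing $k-c_e$ dummy copies of $[e,e]$ for each edge $e$. Dummies never arrive and are never identified with real requests. Run the $k$-machine algorithm, breaking ties in the preprocessing in favour of dummies.

When the dummies at $e$ are reached, all pointers are less than $e$. So all these dummies are planned, on distinct machines. A request accepted into one of their cells fits in that cell, and therefore ends before $e$. Hence at most $c_e$ accepted requests contain $e$.

Write $\mathrm{OPT}_c$ and $\mathrm{OPT}_k$ for the two optima. For every set $S$ of real requests,
$$\mathrm{OPT}_k(S\cup Q)=\mathrm{OPT}_c(S)+|Q|.$$
To see this, note that a missing dummy can be inserted into any solution after removing at most one real request. So some optimal solution contains $Q$.

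Applying (1) for $k$ machines, the two terms $|Q|$ cancel:
$$\mathrm{ALG}\ge\mathrm{OPT}_k(I\cup\hat I\cup Q)-\mathrm{OPT}_k\bigl((I\triangle\hat I)\cup Q\bigr)=\mathrm{OPT}_c(I\cup\hat I)-\mathrm{OPT}_c(I\triangle\hat I).$$
This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 The algorithm

We use exponential edge prices, as in online routing and fractional packing [9, 10]. The new ingredient is a test for *crowded* requests. It lets us round the fractional solution online while losing only a factor $1+o(1)$.

Assume first that $k=1$. Let $L=1+\ln m$ and $K=\sqrt L$. Each edge starts with price $\exp(-L)$, so the initial total price is $\exp(-1)$. Let $w(x)$ be the current total price of the edges of $x$.

Each arriving request $x$ receives a mass $z_x\ge0$. Call $x$ *crowded* if the earlier requests whose right endpoint lies in $x$ have total mass greater than $K$.

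- If $x$ is crowded or $w(x)\ge1$, set $z_x=0$.
- Otherwise set $z_x=\ln(1/w(x))$ and multiply the price of every edge of $x$ by $\exp(z_x)$. Afterwards $w(x)=1$.

No edge price ever exceeds $1$. So the requests containing any given edge have total mass at most $L$.

**Rounding.** Suppose $z_x>0$. An earlier request that meets $x$ either ends in $x$ or contains $r(x)$. Those of the first kind have total mass at most $K$. Those of the second kind, together with $x$, have total mass at most $L$.

We can therefore choose online a set $S_x\subseteq[0,K+L)$ of measure $z_x$ that is disjoint from $S_y$ for every earlier $y$ meeting $x$. Take the leftmost available such set, which is a finite union of half-open intervals. If $z_x=0$, let $S_x=\varnothing$.

Draw $\theta$ uniformly from $[0,K+L)$ once, at the start, and accept $x$ exactly when $\theta\in S_x$. The accepted requests are disjoint. With $Z=\sum_xz_x$,
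$$\mathbb E[\mathrm{ALG}]=\frac{Z}{K+L}.$$

**Comparison with the optimum.** An update of mass $z$ raises the total price by $1-\exp(-z)\le z$. The first request has mass $z\ge1$, and after it the total price is $\exp(-1)+1-\exp(-z)\le z$. Hence the final total price is at most $Z$.

Now consider an optimal solution, whose members are disjoint. Each uncrowded member has final price at least $1$, so there are at most $Z$ of them. Each crowded member contains right endpoints of total mass greater than $K$, so there are at most $Z/K$ of them. Thus
$$\mathrm{OPT}(I)\le(1+1/K)Z=(1+1/K)(K+L)\,\mathbb E[\mathrm{ALG}]=\rho\,\mathbb E[\mathrm{ALG}].$$

**Several machines.** We use the reduction of Awerbuch et al. [11]. Run independent copies of the algorithm on the $k$ machines. Copy $j$ receives the requests rejected by copies $1,\dots,j-1$.

Let $A_j$ be the set accepted by copy $j$, and let $A=\bigcup_jA_j$. Let $O_j$ be the set that an optimal solution places on machine $j$. The input of copy $j$ is independent of its own random choice and contains $O_j\setminus A$. Therefore $\rho\,\mathbb E|A_j|\ge\mathbb E|O_j\setminus A|$. Summing over $j$ gives $\rho\,\mathbb E|A|\ge\mathrm{OPT}(I)-\mathbb E|A|$, which is the ratio $1/R$.

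### 3.2 The matching bound

We replace the dyadic sequence of [1, 2, 3] by a harmonic one, of the kind familiar from online fractional packing [10].

For $1\le n\le m$, the *staircase* $\sigma_n$ has phases $j=1,\dots,n$. Put $\ell_j=\lfloor n/j\rfloor$. Phase $j$ presents $k$ copies of each interval
$$[(i-1)\ell_j+1,\ i\ell_j],\qquad 1\le i\le j,$$
that has not appeared in an earlier phase. The optimum is at least $kj$ after phase $j$, and it equals $kn$ at the end. For $k=1$, no interval is repeated.

**Lemma 9.** Let $\beta>0$. For any prediction, the expected number of requests of $\sigma_n$ accepted by a $\beta$-robust algorithm is at most
$$kn\Bigl(1-\beta\bigl(\ln n-\ln(b/\beta+2)-2\bigr)\Bigr).$$

*Proof.* Let $a_j$ be the expected number of requests accepted in the first $j$ phases, with $a_0=0$. Let $J=\lceil b/\beta\rceil$. If $J\ge n$, the stated bound exceeds $kn$, so assume $J<n$.

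The input could stop after any phase. Hence $a_j\ge\beta kj-b\ge\beta k(j-J)$. The accepted requests have total length at most $kn$. Summation by parts, with $\ell_n=1$, gives
$$
\begin{aligned}
kn&\ge\sum_{j=1}^n\ell_j(a_j-a_{j-1})=a_n+\sum_{j=1}^{n-1}(\ell_j-\ell_{j+1})a_j\\
&\ge a_n+\beta k\sum_{j=J+1}^{n-1}(\ell_j-\ell_{j+1})(j-J)
=a_n+\beta k\sum_{j=J+1}^{n}(\ell_j-1).
\end{aligned}
$$
Since $\ell_j-1\ge n/j-2$, the last sum is at least $n\bigl(\ln n-\ln(J+1)-2\bigr)$. Finally, $J+1\le b/\beta+2$. ∎

Take $n=m$. The expected profit is nonnegative, so
$$1/\beta\ge\ln m-\ln(b/\beta+2)-2.$$
Either $1/\beta>\ln m$, or this inequality gives $1/\beta\ge\ln m-\ln\ln m-O(1)$. This completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

**Part (a).** As in [1], we mix two algorithms. With probability $\alpha$, run the algorithm of Theorem 1. Otherwise run the algorithm of Theorem 2.

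**Part (b).** We combine a correctly predicted staircase with unpredicted blocks. The blocks are random nested constructions in the spirit of [12]. Their optimum does not depend on the random choices, which lets us prescribe the error.

Let $d=\lceil\sqrt{\ln m}\,\rceil$. A *block* consists of $2^d$ consecutive edges. Start with the whole block as the current window and repeat the following round $d$ times:

- present $k$ copies of each half of the window;
- replace the window by one of its halves, chosen uniformly at random.

The $d$ abandoned halves and the final window are disjoint, and each was requested $k$ times. Every request in the block contains one of these $d+1$ intervals. So the optimum of the block is exactly $k(d+1)$.

The final window is a single edge. Each request is accepted or rejected before the random choice of its round is made, and it contains the final edge with conditional probability $1/2$. At most $k$ accepted requests contain that edge. Hence any online algorithm accepts at most $2k$ requests of the block in expectation.

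Now set
$$N=\lfloor m/2^d\rfloor,\qquad q=\lfloor\gamma_0N\rfloor,\qquad n=(N-q)(d+1).$$
The prediction consists of the requests of $\sigma_n$, and is empty if $n=0$. The input is $\sigma_n$ followed by $q$ independent blocks on further edges. There is room because $n+q2^d\le N2^d\le m$. For every outcome of the random choices,
$$\mathrm{OPT}(I)=kN(d+1),\qquad\eta=kq(d+1),\qquad\gamma=q/N.$$
Since $N=m^{1-o(1)}$, the conditions on $\gamma$ and $\mathrm{OPT}(I)$ hold.

The blocks contribute at most $2/(d+1)=O(1/\sqrt{\ln m})$ to the ratio $\mathbb E[\mathrm{ALG}]/\mathrm{OPT}(I)$.

For the staircase, put $s=1-\gamma=kn/\mathrm{OPT}(I)$ and $\beta=(1-\alpha)/R$. If $s=0$ or $\alpha=1$, it trivially contributes at most $\alpha s$. Otherwise $n\ge sN$, and Lemma 9 bounds its contribution by
$$s(1-\beta\ln N)+\beta s\ln(1/s)+\beta\ln(b/\beta+2)+2\beta.$$

Both $\ln N$ and $R$ equal $\ln m+O(\sqrt{\ln m})$, so the first term is $\alpha s+O(1/\sqrt{\ln m})$. The function $\beta\mapsto\beta\ln(b/\beta+2)$ is increasing, $\beta\le1/R$, and $s\ln(1/s)\le1$. So the other terms total $O(\ln\ln m/\ln m)$.

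The claimed bound therefore holds on average over the random choices in the blocks. Hence it holds for some fixed input.

**Part (c).** The algorithm of part (a) is $\alpha$-consistent and $(1-\alpha)/R$-robust.

Conversely, consider an $\alpha$-consistent, $\beta$-robust algorithm. We may assume $\beta\ge1/\ln^2m$, since otherwise there is nothing to prove. Present $\sigma_m$ with the correct prediction. Consistency and Lemma 9 give
$$\alpha-\frac{b}{km}\le1-\beta\bigl(\ln m-O(\ln\ln m)\bigr).$$
Thus $\beta\le(1-\alpha+o(1))/\ln m$. ∎

## 5. Proof of Theorem 4

**Part (a).** Root the tree. The *top* of a subtree is its vertex nearest the root. Process the predicted subtrees in nonincreasing order of the depth of their tops. If a subtree contains no marked vertex, call it *planned* and mark its top. Let $P$ be the set of planned subtrees. At the end, every predicted subtree contains one of the $|P|$ marked vertices.

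Delete the edge from each marked non-root vertex to its parent, and call the components *cells*. A cell contains at most one marked vertex. A planned subtree contains no marked vertex other than its top, because later marks are no deeper than that top. So the planned subtrees lie in distinct cells. A subtree with no marked vertex also lies within one cell.

The algorithm accepts a request exactly when it lies within a cell that is still empty. Let $U$ be the set of planned subtrees whose cells stay empty. Then $U\subseteq\hat I\setminus I$ and $|P|\le\mathrm{ALG}+|U|$.

Let $O$ be optimal for $I\cup\hat I$. At most $|P|$ of its members contain a marked vertex. Let $X$ be the set of the others. Each member of $X$ is unpredicted, so it arrived. It lies within a cell, which is therefore nonempty at the end. Hence $X\cup U$ is a family of disjoint subtrees in $I\triangle\hat I$, and
$$|O|\le\mathrm{ALG}+|U|+|X|\le\mathrm{ALG}+\eta.$$

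For edge-disjoint paths in a tree of maximum degree three, subdivide every edge. Represent a path by the subtree consisting of its internal vertices and the midpoints of its edges. Two paths with a common internal vertex of degree at most three share an edge. So two paths share an edge exactly when their representing subtrees share a vertex, and the result above applies.

**Part (b).** We adapt the idea of the degree-eight construction in [1]. Take a path with edges $e_1,\dots,e_5$ from $v$ to $v'$. Attach pendant edges $a_1,a_2,a_3$ at $v$ and $a'_1,a'_2,a'_3$ at $v'$. Predict the two-edge paths
$$w_i=e_ie_{i+1}\quad(1\le i\le4),\qquad a_1a_2,\quad a_1a_3,\quad a'_1a'_2,\quad a'_1a'_3.$$
If exactly these requests arrive, the optimum is $4$.

To *attack* this gadget, present the four pendant requests, then $w_2$ and $w_3$. The algorithm rejects at least one of the last two. By symmetry, assume it rejects $w_2$. Present $w_4$ and withhold $w_1$. The algorithm gets at most one of $w_2,w_3,w_4$, while the adversary takes $w_2$ and $w_4$. There are two cases at $v$.

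- If the algorithm accepted neither $a_1a_2$ nor $a_1a_3$, stop. The adversary takes one of them.
- Otherwise, say it accepted $a_1a_2$. Present the unpredicted path $a_2e_1$, which the algorithm must reject. The adversary takes $a_1a_3$ and $a_2e_1$.

The adversary also takes one pendant request at $v'$. In both cases the algorithm is at least $2$ below the optimum, which is $4$ or $5$. The error is $1$, because $w_1$ and $a_2e_1$ share an edge.

Join $p$ gadgets leaf to leaf by new edges, forming a tree of maximum degree four. Attack the first $j$ gadgets in order, and present the others as predicted. Then $\eta=j$, $\mathrm{OPT}(I)\ge4p$, and
$$\mathrm{ALG}\le\mathrm{OPT}(I)-2j=(1-2\gamma)\,\mathrm{OPT}(I).$$
As $j$ goes from $0$ to $p$, the optimum does not decrease. So $\gamma$ goes from $0$ to at least $1/5$, increasing by at most $1/(4p)$ at each step. Letting $p\to\infty$, we approach every error in $[0,1/5]$ with an unbounded optimum. ∎

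## 6. What remains open

Theorems 2 and 3 are sharp in their leading terms. The reciprocal of the optimal ratio without predictions lies between $\ln m-O(\ln\ln m)$ and $\ln m+O(\sqrt{\ln m})$, and we do not determine the second-order term. That term matters for moderate $m$: our $\rho$ falls below $\log_2m$ only from about $m=10^{13}$. Theorems 1 and 4(a) have no lower-order losses.
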